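\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{dashbox}
\usepackage{mathpartir}

\newcommand{\lang}{\mathcal{L}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Fx}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\step}[3]{#1 \xrightarrow{#2} #3}
\newcommand{\post}{\mathrm{post}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\bsim}{\texttt{bsim}}
\newcommand{\bsimF}{\texttt{bsimF}}
\newcommand{\rdelay}{\texttt{fsim}_\texttt{rdelay}}
\newcommand{\below}{\preccurlyeq}
\newcommand{\gj}[2]{\fbox{$#1$} \vdash #2}
\newcommand{\oj}[2]{\dbox{$#1$} \vdash #2}

\begin{document}

\title{Simulations with Ordinal Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost fair simulations give local, coinductive proofs of language inclusion between B\"uchi automata, but they are incomplete. The strongest system in this line of work is complete for fair similarity, which still misses inclusions between very small automata.
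We introduce \emph{budget simulation}, a single greatest fixed point in which ordinals bound the remaining visits to accepting states on both sides. Its four-rule deductive system is sound and complete for language inclusion itself, with no hypothesis on the size, the branching or the determinism of either automaton. Its one-pebble fragment is fair similarity, and each further pebble adds power.
We then determine which ordinals are needed. The optimal budget is $\omega\cdot(m+1)$ for finite specifications with $m$ non-accepting states, and $\kappa^+$ for specifications of infinite size $\kappa$. For each countable specification we prove a dichotomy. If its language is Borel, one countable budget suffices. Otherwise inclusion in that specification is $\boldsymbol{\Pi}^1_2$-complete, and no sound method with countable certificates is complete for it.
\end{abstract}

\maketitle

\section{Introduction}

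A simulation proves that one system refines another by examining one transition at a time. When the systems carry B\"uchi conditions, it must also turn accepting runs on the left into accepting runs on the right. Correnson, Kuhn and Finkbeiner~\cite{afs} developed a family of \emph{almost fair} simulations for this purpose, with deductive systems meant for interactive proofs about possibly infinite automata. Their most general result is that \emph{repeated delay simulation} implies language inclusion. They later gave a system that is complete for fair similarity~\cite{cafs}.

Fair similarity~\cite{hkr} is still far from language inclusion, because the prover must build the matching run without seeing the future. Letting her follow several runs at once~\cite{etessami} or postpone her moves~\cite{buffered} does not close the gap. For finite specifications one can resort to determinization~\cite{klarlund-kozen}. This leaves the question of whether some rule about single transitions proves \emph{every} true inclusion between arbitrary B\"uchi automata, and at what cost.

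We answer both parts. An opponent who claims that a word is rejected on the right can be made to support the claim with ordinals, which must drop at every accepting state. The prover then bounds the accepting visits on the left in terms of these ordinals. Our contributions are as follows.
\begin{enumerate}
\item We define budget simulation and prove that it coincides with language inclusion for all B\"uchi automata (Theorem~\ref{thm:main}). It involves no alternation of fixed points, so ordinary parameterized coinduction yields a sound and complete deductive system.
\item We characterize the fragments with $k$ pebbles by games (Theorem~\ref{thm:game}). The first fragment is fair similarity, and it contains repeated delay simulation. The fragments form a strict hierarchy. On finite automata each is decidable in polynomial time, and together they exhaust language inclusion.
\item We give the optimal size of the opponent's ordinals (Theorem~\ref{thm:optimal}). One would prefer a complete method that needs only a countable invariant or ranking function. We show that, for a fixed countable specification, such a method exists if and only if its language is Borel (Theorem~\ref{thm:dichotomy}).
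\end{enumerate}
Ordinal rankings and pebbles are classical tools, and Section~\ref{sec:related} describes what we take from earlier work. Our proofs are in ZFC. Unlike those of~\cite{afs,cafs}, they have not been mechanized.

\section{Preliminaries}

\subsection{B\"uchi Automata}

A B\"uchi automaton has a set $\Sx$ of states, a set $\Ev$ of events, a set $\Fx\subseteq\Sx$ of accepting states, and transitions $\step{s}{e}{s'}$. These sets may have any cardinality. An infinite run is accepting if it visits $\Fx$ infinitely often, and $\lang(s)\subseteq\Ev^\omega$ is the set of words with an accepting run from $s$. We compare languages of states, since a set of initial states can be replaced by one fresh state.

Throughout, $s_1$ is a state of a \emph{left} automaton $A_1$ and $s_2$ is a state of a \emph{right} automaton $A_2$, the specification, over the same events. For $Q\subseteq\Sx_2$, let $\post(Q,e)$ be the set of $e$-successors of states in $Q$. We call $A_2$ \emph{finitely branching} if every $\post(\{q\},e)$ is finite.

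\subsection{Parameterized Coinduction}

The greatest fixed point $\nu F$ of a monotone operator on sets is the union of its postfixed points, that is, of the sets $X\subseteq F(X)$. Hur et al.~\cite{paco} define $G_F(H)\triangleq\nu X.\,F(X\cup H)$ and prove
\[
G_F(\emptyset)=\nu F,\qquad G_F(H)=F(H\cup G_F(H)),\qquad X\subseteq G_F(H\cup X)\implies X\subseteq G_F(H).
\]

\subsection{Rankings}

Consider a directed graph in which some vertices are \emph{marked}. It is \emph{tame} if no infinite path visits marked vertices infinitely often. For a vertex $v$ and ordinals $\gamma',\gamma$, write
\[
\gamma'\lhd_v\gamma \quad\text{for}\quad
\begin{cases}\gamma'<\gamma&\text{if $v$ is marked,}\\ \gamma'\le\gamma&\text{otherwise.}\end{cases}
\]
We use the same notation for states, where marked means accepting. A \emph{ranking} is an ordinal-valued map $r$ with $r(v')\lhd_v r(v)$ for every edge $v\to v'$. Write $v'\prec v$ if some path from $v$ to $v'$ uses an edge that leaves a marked vertex. The relation $\prec$ is transitive. The next lemma is standard.

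\begin{lemma}\label{lem:rank}
A graph has a ranking if and only if it is tame. In that case $\prec$ is well-founded, and $\rho(v)\triangleq\sup\{\rho(v')+1\mid v'\prec v\}$ is the least ranking. Moreover:
\begin{enumerate}
\item[(a)] $\rho(v)=\sup_{v\to u}(\rho(u)+1)$ if $v$ is marked, and $\rho(v)=\sup_{v\to u}\rho(u)$ otherwise;
\item[(b)] every ordinal below $\rho(v)$ equals $\rho(v')$ for some $v'\prec v$;
\item[(c)] if there are at most $\kappa$ vertices, with $\kappa$ infinite, then $\rho(v)<\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
A ranking forces tameness because the ordinals are well-founded. Conversely, an infinite $\prec$-descending chain concatenates into a path with infinitely many marks. So in a tame graph $\rho$ is defined.

If $v\to u$ and $v'\prec u$, then $v'\prec v$, so $\rho$ does not increase along edges. For marked $v$, we have $v'\prec v$ exactly when $v'$ is reachable in zero or more steps from a successor of $v$. For unmarked $v$, we have $v'\prec v$ exactly when $v'\prec u$ for a successor $u$. This gives (a), so $\rho$ is a ranking. Every ranking decreases strictly along $\prec$, and hence dominates $\rho$ by induction.

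If $\gamma<\rho(v)$, then some $v'\prec v$ has $\rho(v')\ge\gamma$. Induction and transitivity give (b), and (c) follows from (b).
\end{proof}

For a word $w=e_0e_1\cdots$, the \emph{run graph} $D(w)$ has a vertex $(i,q)$ whenever $q$ is reachable from $s_2$ on $e_0\cdots e_{i-1}$. It has an edge $(i,q)\to(i+1,q')$ whenever $\step{q}{e_i}{q'}$, and $(i,q)$ is marked if $q\in\Fx_2$. Every vertex is reachable from the root $(0,s_2)$, so $D(w)$ is tame exactly when $w\notin\lang(s_2)$. In that case the \emph{rank} of $w$ is $|w|\triangleq\rho(0,s_2)$. For $w\in\lang(s_2)$ we put $|w|\triangleq\infty$, which exceeds every ordinal.

\section{Budget Simulation}

\subsection{Definition, Soundness and Completeness}

A \emph{pebbling} is a partial map $f$ from $\Sx_2$ to the ordinals. Its domain is the set of right states that the prover is following. The value $f(q)$ is the \emph{budget} that the opponent has announced for accepting visits from $q$. When the prover moves her pebbles to $Q\subseteq\post(\dom f,e)$, the opponent must choose new budgets from
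\[
\Ans(f,e,Q)\triangleq\{\,g:Q\to\mathrm{Ord}\mid g(q')\lhd_q f(q)\text{ whenever }q\in\dom f,\ q'\in Q,\ \step{q}{e}{q'}\,\}.
\]
A \emph{configuration} $(s,\beta,f)$ consists of a left state, an ordinal budget for the left automaton, and a pebbling. Let $k\in\{1,2,\dots,\infty\}$. We write $Q\subseteq_k P$ if $Q\subseteq P$ and $Q$ has at most $k$ elements. For $k=\infty$ there is no restriction on size.

\begin{definition}[Budget Simulation]
\begin{align*}
\bsimF_k(X)\triangleq\{\,(s,\beta,f)\mid{}&\forall e.\ \forall\step{s}{e}{s'}.\ \exists Q\subseteq_k\post(\dom f,e).\\
&\forall g\in\Ans(f,e,Q).\ \exists\beta'\lhd_s\beta.\ (s',\beta',g)\in X\,\}\\
\bsim_k\triangleq{}&\nu\,\bsimF_k
\end{align*}
We write $s_1\below_k^\alpha s_2$ if $(s_1,\beta,\{s_2\mapsto\alpha\})\in\bsim_k$ for some $\beta$, and $s_1\below_k s_2$ if this holds for every ordinal $\alpha$.
\end{definition}

Budgets never increase. The fixed point can therefore be taken among the configurations whose ordinals lie below a sufficiently large bound, and membership does not depend on that bound.

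The order of the quantifiers matters. The prover chooses $\beta'$ after seeing $g$, so she can pay for an accepting visit on the left with a decrease of \emph{any} right budget. She never has to say which of her pebbles is on an accepting run. If the opponent has no answer, the obligation for that transition is discharged.

The next two lemmas give the exact meaning of $\below^\alpha_\infty$.

\begin{lemma}[Soundness]\label{lem:sound}
If $s_1\below_k^\alpha s_2$, then $|w|>\alpha$ for every $w\in\lang(s_1)$.
\end{lemma}
\begin{proof}
Suppose that $w=e_0e_1\cdots$ has an accepting run $p_0p_1\cdots$ from $s_1$ and that $|w|\le\alpha$. Let $\rho$ be the least ranking of $D(w)$. We construct configurations $(p_i,\beta_i,f_i)\in\bsim_k$ such that, for all $q\in\dom f_i$, the pair $(i,q)$ is a vertex of $D(w)$ and $\rho(i,q)\le f_i(q)$. The hypothesis provides the first one, with $f_0=\{s_2\mapsto\alpha\}$.

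Given the $i$-th configuration, unfold $\bsim_k$ on $\step{p_i}{e_i}{p_{i+1}}$ to obtain a set $Q$. Put $f_{i+1}(q')\triangleq\rho(i+1,q')$ for $q'\in Q$. If $q\in\dom f_i$ and $\step{q}{e_i}{q'}$, then $\rho(i+1,q')\lhd_q\rho(i,q)\le f_i(q)$. Hence $f_{i+1}\in\Ans(f_i,e_i,Q)$, and we obtain $\beta_{i+1}\lhd_{p_i}\beta_i$ with $(p_{i+1},\beta_{i+1},f_{i+1})\in\bsim_k$.

The sequence $(\beta_i)$ never increases and drops infinitely often, which is impossible.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $|w|>\alpha$ for every $w\in\lang(s_1)$, then $s_1\below_\infty^\alpha s_2$.
\end{lemma}
\begin{proof}
Draw an edge $(s,f)\to(s',g)$ if, for some event $e$, we have $\step{s}{e}{s'}$ and $g\in\Ans(f,e,\post(\dom f,e))$. Let $P$ be the part of this graph reachable from $(s_1,\{s_2\mapsto\alpha\})$. Mark $(s,f)$ if $s\in\Fx_1$.

Suppose that $P$ is not tame. Then it has a path $(p_i,f_i)_{i\in\Nat}$ from its root with infinitely many marks. Choosing a witnessing event for each edge gives a word $w\in\lang(s_1)$. By induction, $\dom f_i$ is the set of states on level $i$ of $D(w)$. By the definition of $\Ans$, the map $(i,q)\mapsto f_i(q)$ is a ranking of $D(w)$, with value $\alpha$ at the root. So $|w|\le\alpha$, a contradiction.

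Thus $P$ has a least ranking $\rho$. The set $\{(s,\rho(s,f),f)\mid(s,f)\in P\}$ is a postfixed point of $\bsimF_\infty$: choose $Q=\post(\dom f,e)$ and $\beta'=\rho(s',g)$.
\end{proof}

\begin{theorem}[Soundness and Completeness]\label{thm:main}
For all B\"uchi automata,
\[
s_1\below_\infty s_2\iff\lang(s_1)\subseteq\lang(s_2).
\]
If $A_2$ has $n<\infty$ states, the same holds for $\below_n$.
\end{theorem}
\begin{proof}
A word lies in $\lang(s_2)$ exactly when its rank exceeds every ordinal, so the two lemmas give the equivalence. With $n$ states, the restriction $|Q|\le n$ is vacuous.
\end{proof}

\subsection{A Deductive System and an Example}

We adopt the notation of~\cite{afs} for guarded and unguarded hypotheses. For a configuration $c$ and a set $H$ of configurations, $\gj{H}{c}$ means $c\in G_{\bsimF_k}(H)$, and $\oj{H}{c}$ means $c\in H\cup G_{\bsimF_k}(H)$. The rules are in Figure~\ref{fig:rules}. There is a single mode, and every step releases the guard.

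\begin{figure}[ht]
\begin{mathpar}
\inferrule[Step]{\forall e.\ \forall\step{s}{e}{s'}.\ \exists Q\subseteq_k\post(\dom f,e).\ \forall g\in\Ans(f,e,Q).\ \exists\beta'\lhd_s\beta.\ \oj{H}{(s',\beta',g)}}{\gj{H}{(s,\beta,f)}}\\
\inferrule[Cycle]{c\in H}{\oj{H}{c}}\and
\inferrule[Guard]{\gj{H}{c}}{\oj{H}{c}}\and
\inferrule[Invariant]{c\in H'\\ \forall c'\in H'.\ \gj{H\cup H'}{c'}}{\gj{H}{c}}
\end{mathpar}
\caption{Rules for $\bsim_k$}
\label{fig:rules}
\Description{The four rules for budget simulation}
\end{figure}

\begin{corollary}
With $k=\infty$, we have $\lang(s_1)\subseteq\lang(s_2)$ if and only if for every $\alpha$ there is a $\beta$ such that $\gj{\emptyset}{(s_1,\beta,\{s_2\mapsto\alpha\})}$ is derivable.
\end{corollary}
\begin{proof}
The rules are instances of the laws of $G_F$, so a derivable judgement $\gj{\emptyset}{c}$ has $c\in\bsim_k$. Conversely, a member of a postfixed point $H'$ is derived by \textsc{Invariant} with $H'$, followed by \textsc{Step} and \textsc{Cycle}. Now apply Theorem~\ref{thm:main}.
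\end{proof}

In a proof, $\alpha$ and the right budgets are just variables subject to inequalities.

\begin{example}\label{ex:pigeon}
Let $1\le N\le\omega$, and let the events be the natural numbers below $N$. The left automaton has one accepting state $p$, which loops on every event. The right automaton $B_N$ has states $(i,b)$ with \emph{level} $i<N$ and $b\in\{0,1\}$. A state is accepting if $b=1$. The transitions on event $v$ are
\[
\step{(i,b)}{v}{(i,0)}\ \text{ if }v\ge i,\qquad
\step{(i,b)}{v}{(i,1)}\ \text{ if }v=i,\qquad
\step{(i,b)}{v}{(i+1,1)}\ \text{ if }v>i.
\]
An accepting run either settles on a level $i$ and reads $i$ infinitely often, or climbs forever. For $N=\omega$, the inclusion $\lang(p)\subseteq\lang((0,1))$ therefore expresses that every sequence of natural numbers has a recurring value or tends to infinity.

To prove it, fix $\alpha$ and let $Q_m\triangleq\{(0,0),\dots,(m-1,0),(m,1)\}$ for $m<N$. Apply \textsc{Invariant} with
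\[
H\triangleq\Bigl\{\,\Bigl(p,\ \bigoplus_{q\in Q_m}\omega^{f(q)},\ f\Bigr)\Bigm| m<N,\ f:Q_m\to\alpha+1\,\Bigr\},
\]
where $\oplus$ is the natural sum. This amounts to comparing the right budgets in the multiset order~\cite{multiset}. The case $m=0$ contains the goal. Now apply \textsc{Step} with event $v$.
\begin{itemize}
\item If $v<m$, choose $Q_v$. The pebbles above level $v$ disappear, and the other budgets do not increase.
\item If $v=m$, choose $Q_m$. The top pebble leaves an accepting state, so its budget drops, and the others do not increase.
\item If $v>m$, choose $Q_{m+1}$. The top budget is replaced by two smaller ones, and the others do not increase.
\end{itemize}
In each case the sum drops strictly, and \textsc{Cycle} concludes. For finite $N$ this proof uses at most $N$ pebbles.
\end{example}

\section{Simulations with Finitely Many Pebbles}

\subsection{A Game Characterization}

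To compare $\below_k$ with known relations, we describe it without ordinals. The \emph{$k$-pebble game} starts in $(s_1,\{s_2\})$. In position $(p_i,Q_i)$, Spoiler picks a transition $\step{p_i}{e_i}{p_{i+1}}$, and Duplicator picks a possibly empty set $Q_{i+1}\subseteq_k\post(Q_i,e_i)$. A \emph{thread} is an infinite run $q_0q_1\cdots$ on $e_0e_1\cdots$ with $q_i\in Q_i$ for all $i$. Duplicator wins if Spoiler gets stuck, if his run is not accepting, or if some thread is accepting.

We use three standard facts~\cite{thomas,zielonka}. Every $\omega$-regular language is recognized by a deterministic parity automaton. Parity games with finitely many priorities are determined on arbitrary graphs. Finite parity games with a fixed number of priorities are solvable in polynomial time.

\begin{lemma}\label{lem:determined}
For each finite $k$, the $k$-pebble game is determined. On finite automata its winner can be computed in polynomial time.
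\end{lemma}
\begin{proof}
Fix a linear order on $\Sx_2$ and use it to number the elements of each $Q_i$. Label round $i$ by whether $p_i$ is accepting, which elements of $Q_i$ are accepting, and which pairs in $Q_i\times Q_{i+1}$ are joined by an $e_i$-transition. The labels come from a finite set that depends only on $k$. The winning condition is an $\omega$-regular property of the label sequence, also depending only on $k$. Take the product of the game with a deterministic parity automaton for this property. For fixed $k$, the result is a parity game with a fixed number of priorities, and it has polynomial size if the automata are finite.
\end{proof}

\begin{theorem}\label{thm:game}
For finite $k$, we have $s_1\below_k s_2$ if and only if Duplicator wins the $k$-pebble game.
\end{theorem}
\begin{proof}
Let $\sigma$ be a winning strategy for Duplicator, and fix $\alpha$. Consider the tree of finite plays consistent with $\sigma$, decorated with pebblings $f_0=\{s_2\mapsto\alpha\}$ and $f_{i+1}\in\Ans(f_i,e_i,Q_{i+1})$. Mark a node if its last left state is accepting. A branch with infinitely many marks has an accepting thread, since $\sigma$ is winning. The budgets along that thread never increase and drop infinitely often, which is impossible. So the tree has a ranking $\rho$. The configurations $(s,\rho(h),f)$, where the node $h$ ends with state $s$ and pebbling $f$, form a postfixed point of $\bsimF_k$, with $Q$ chosen by $\sigma$. Hence $s_1\below_k^\alpha s_2$.

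Conversely, suppose that Duplicator does not win. By Lemma~\ref{lem:determined}, Spoiler has a winning strategy $\tau$. Form a graph on the pairs $(h,q)$, where $h$ is a finite play consistent with $\tau$ and $q$ belongs to its last pebble set. Put an edge $(h,q)\to(h',q')$ if $h'$ extends $h$ by one round with event $e$ and $\step{q}{e}{q'}$. Mark $(h,q)$ if $q\in\Fx_2$. Every vertex is reachable from the root, so a path with infinitely many marks would give a play consistent with $\tau$ that has an accepting thread. The graph therefore has a ranking $\rho$. Let $\alpha$ be its value at the root.

Assume that $(s_1,\beta_0,\{s_2\mapsto\alpha\})\in\bsim_k$. We build plays $h_i$ and configurations $(p_i,\beta_i,\rho(h_i,\cdot))\in\bsim_k$. At stage $i$, let $\tau$ choose the transition, and let the definition of $\bsim_k$ choose $Q_{i+1}$. This determines $h_{i+1}$. Since $\rho$ is a ranking, $\rho(h_{i+1},\cdot)$ is a legal answer, and we obtain $\beta_{i+1}\lhd_{p_i}\beta_i$. Since $\tau$ is winning, the play is infinite and its left run is accepting. So $(\beta_i)$ drops infinitely often, a contradiction. Hence $s_1\below_k^\alpha s_2$ fails.
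\end{proof}

In particular, each $\below_k$ with $k$ finite is decidable in polynomial time on finite automata.

\subsection{One Pebble: Fair Similarity and Repeated Delay}

Fair similarity~\cite{hkr} is defined by the one-pebble game in which Duplicator must keep her pebble, and loses if she cannot move it. Dropping the pebble is the same as moving it to a non-accepting sink. If every right state has a successor on every event, she can move arbitrarily instead of dropping it. Theorem~\ref{thm:game} thus gives the following.

\begin{corollary}\label{cor:fair}
The relation $\below_1$ contains fair similarity. The two coincide whenever every right state has a successor on every event, which can be arranged by adding a non-accepting sink.
\end{corollary}

Let $C(X)\triangleq\{(s,q)\mid\forall e.\,\forall\step{s}{e}{s'}.\,\exists\step{q}{e}{q'}.\,(s',q')\in X\}$. Repeated delay simulation~\cite{afs} is $\rdelay\triangleq W(Z)$, where
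\begin{align*}
W(X)&\triangleq\mu Y.\ X\cup C(Y),\\
R(X)&\triangleq\mu Y.\ \bigl((\Sx_1\times\Fx_2)\cap C(W(X))\bigr)\cup C(Y),\\
Z&\triangleq\nu X.\ R(X)\cup\bigl(((\Sx_1\setminus\Fx_1)\times\Sx_2)\cap C(X)\bigr).
\end{align*}

\begin{lemma}\label{lem:rdelay}
If $(s_1,s_2)\in\rdelay$, then $s_1\below_1 s_2$.
\end{lemma}
\begin{proof}
Duplicator plays in three phases. From $W(Z)$ she reaches $Z$ in finitely many rounds, by descending through the stages of the least fixed point. In $Z\setminus R(Z)$ the left state is not accepting, and she can remain in $Z$. Once in $R(Z)$, she reaches an accepting right state in finitely many rounds, returns to $W(Z)$ one round later, and starts again.

An infinite play either completes the third phase infinitely often or eventually stays in the second. In the first case her run is accepting, and in the second Spoiler's is not. Apply Theorem~\ref{thm:game}.
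\end{proof}

So Theorem~\ref{thm:main} implies the soundness theorem of~\cite{afs}.

\subsection{Limitations of a Fixed Number of Pebbles}

\begin{theorem}\label{thm:hierarchy}
The inclusions ${\below_1}\subseteq{\below_2}\subseteq\cdots$ are all strict, already on finite automata. There is a countable, finitely branching pair of automata for which language inclusion holds but no $\below_k$ with $k$ finite does.
\end{theorem}
\begin{proof}
By Example~\ref{ex:pigeon}, it suffices to show that Spoiler wins the $k$-pebble game on $p$ and the state $(0,1)$ of $B_N$ whenever $k<N$. In each round he plays the least level that carries no pebble, which is at most $k$. His run is accepting.

Let $j$ be the least event played infinitely often, and consider a thread. Whenever $j$ is played, the thread is not on level $j$, because that level is empty. It is not above level $j$ either, because it would have no transition. Levels never decrease along a run, so the thread eventually stays on some level $i<j$. From then on it enters an accepting state only on event $i$, which occurs finitely often. So no thread is accepting.
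\end{proof}

\section{Simulations with Small Budgets}

\subsection{The Critical Budget}

Theorem~\ref{thm:main} quantifies over all ordinals $\alpha$, but one sufficiently large ordinal is enough. Define the \emph{critical budget} of the specification by
\[
\theta(s_2)\triangleq\sup\{\,|w|\mid w\notin\lang(s_2)\,\}.
\]

\begin{lemma}\label{lem:critical}
The relation $s_1\below_\infty^\alpha s_2$ is equivalent to $\lang(s_1)\subseteq\lang(s_2)$, for all left automata and all $s_1$, if and only if $\alpha\ge\theta(s_2)$.
\end{lemma}
\begin{proof}
If $\alpha\ge\theta(s_2)$, then $|w|>\alpha$ is equivalent to $w\in\lang(s_2)$, and Lemmas~\ref{lem:sound} and~\ref{lem:complete} apply. Otherwise some rejected word $w$ has $|w|>\alpha$. Let $A_1$ be an infinite path of accepting states that spells $w$ from $s_1$. Then $s_1\below_\infty^\alpha s_2$ by Lemma~\ref{lem:complete}, although inclusion fails.
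\end{proof}

\begin{theorem}[Optimal Budgets]\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item If $A_2$ has at most $\kappa$ states, with $\kappa$ infinite, then $\theta(s_2)\le\kappa^+$.
\item If $A_2$ is finite and has $m$ non-accepting states, then $\theta(s_2)\le\omega\cdot(m+1)$.
\end{enumerate}
For every $\kappa$ and every $m$, these are the least bounds valid for the whole class.
\end{theorem}
\begin{proof}
(1) The bound is Lemma~\ref{lem:rank}(c). For $\gamma<\kappa^+$, take as states the ordinals up to $\gamma$, all accepting, with $\step{\xi}{a}{\xi'}$ whenever $\xi'<\xi$. From $s_2=\gamma$, the word $a^\omega$ is rejected and has rank $\gamma$ by Lemma~\ref{lem:rank}(a).

(2) Suppose that a rejected word has $|w|\ge\omega\cdot(m+1)$. By Lemma~\ref{lem:rank}(b), each of the limit ordinals $\omega,\omega\cdot2,\dots,\omega\cdot(m+1)$ is the rank of a vertex of $D(w)$. Vertices have finitely many successors. So by Lemma~\ref{lem:rank}(a), a vertex whose rank is a nonzero limit $\lambda$ is unmarked and has a successor of rank $\lambda$. It therefore starts an infinite path of unmarked vertices of rank $\lambda$. A sufficiently late level then contains $m+1$ unmarked vertices of distinct ranks, a contradiction.

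For optimality, take non-accepting states $1,\dots,m$, which loop on every event, and one accepting state $s_2$. The events are $a$, $\mathit{in}_1,\dots,\mathit{in}_m$ and $\mathit{out}_1,\dots,\mathit{out}_{m+1}$. The remaining transitions are
\[
\step{s_2}{a}{s_2},\qquad \step{j}{\mathit{in}_j}{s_2}\ \ (1\le j\le m),\qquad \step{s_2}{\mathit{out}_j}{j-1}\ \ (2\le j\le m+1).
\]
For $\ell\in\Nat$, let
\[
w_\ell\triangleq a^\ell\,\mathit{out}_{m+1}\,u_1u_2\cdots,\qquad\text{where}\quad u_n\triangleq\mathit{out}_1\,(\mathit{in}_1\,a^n\,\mathit{out}_1)\cdots(\mathit{in}_m\,a^n\,\mathit{out}_m).
\]
A run that enters $s_2$ from $j$ leaves it for $j-1$, or dies if $j=1$. So $w_\ell$ is rejected.

By induction on $j$, every vertex with state $j$ has rank at least $\omega\cdot j$. Indeed, from such a vertex one can wait for a block $\mathit{in}_j\,a^n\,\mathit{out}_j$ with $n$ arbitrarily large. Passing through $s_2$ during that block shows that the rank is at least $\omega\cdot(j-1)+n$. The prefix $a^\ell\,\mathit{out}_{m+1}$ now gives $|w_\ell|\ge\omega\cdot m+\ell$. Hence $\theta(s_2)=\omega\cdot(m+1)$.
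\end{proof}

\subsection{Countable Invariants}

From now on the events and both automata are countable. Every rejected word then has countable rank, so only countable budgets matter.

\begin{corollary}\label{cor:countable}
Let $A_2$ be finitely branching. Then $\lang(s_1)\subseteq\lang(s_2)$ if and only if, for every $\alpha<\omega_1$, the relation $s_1\below_\infty^\alpha s_2$ is witnessed by a countable postfixed point whose pebblings are finite and whose ordinals are countable.
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:sound}. For necessity, the pebblings in the graph $P$ of Lemma~\ref{lem:complete} are finite and take values at most $\alpha$. So $P$ is countable, and Lemma~\ref{lem:rank}(c) applies.
\end{proof}

Finite branching can always be arranged without changing the language. Enumerate $\post(\{q\},d)$ as $q^d_0,q^d_1,\dots$, and use states $(q,u,i)\in\Sx_2\times\Ev^*\times\Nat$, accepting when $q\in\Fx_2$ and $i=0$. On event $e$, write $ue=du'$ with $d\in\Ev$. Allow a move to $(q,ue,i+1)$, and a move to $(q^d_i,u',0)$ if $q^d_i$ exists. An accepting run from $(s_2,\varepsilon,0)$ makes infinitely many moves of the second kind, and these form an accepting run of $A_2$ on the same word. Every accepting run of $A_2$ arises in this way.

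\subsection{A Dichotomy for Countable Certificates}

Corollary~\ref{cor:countable} asks for one invariant for each countable ordinal. We now determine when a single countable object can replace this family, in our system or in any other.

Let $\Aut$ be the Polish space of automata over $\Ev$ with state set $\Nat$, each given by its sets of transitions and accepting states. Put
\[
\Inc(s_2)\triangleq\{\,A\in\Aut\mid\lang_A(0)\subseteq\lang(s_2)\,\}.
\]
The language $\lang(s_2)$ is analytic, being the projection of the Borel set of words paired with accepting runs. Hence $\Inc(s_2)$ is $\boldsymbol{\Pi}^1_2$.

\begin{definition}[Countable Certificates]
A \emph{method with countable certificates} is a $\boldsymbol{\Sigma}^1_2$ set $V\subseteq\Aut\times\Nat^\Nat$. It \emph{proves} $A$ if $(A,c)\in V$ for some $c$. It is \emph{sound} for $s_2$ if it proves only members of $\Inc(s_2)$, and \emph{complete} if it proves all of them.
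\end{definition}

This definition is generous. A certificate may code countable auxiliary automata, relations, orders and strategies. Checking it may involve arithmetical conditions, well-foundedness, and the requirement that all plays of a strategy satisfy a Borel condition, since all of these are $\boldsymbol{\Pi}^1_1$. It thus covers repeated delay, fair, finite-pebble and buffered simulations, also after adding countably-valued auxiliary variables whose admissibility is checked in this way.

We use the following facts from~\cite{kechris} (Sections 14, 25, 31 and 37).
\begin{enumerate}
\item[(D1)] An analytic set with analytic complement is Borel.
\item[(D2)] A well-founded analytic relation on a Polish space has countable rank.
\item[(D3)] An analytic subset of a finite product of spaces $X^\omega$, with each $X$ countable and discrete, is the projection of the set of branches of a tree with one more coordinate in $\Nat$. Equivalently, a coanalytic set consists of the points at which the section of such a tree is well-founded.
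\item[(D4)] The class $\boldsymbol{\Sigma}^1_2$ is closed under projections and continuous preimages, and some $\boldsymbol{\Pi}^1_2$ subset of $\Nat^\Nat$ is not $\boldsymbol{\Sigma}^1_2$.
\end{enumerate}

\begin{lemma}\label{lem:borel}
$\theta(s_2)<\omega_1$ if and only if $\lang(s_2)$ is Borel.
\end{lemma}
\begin{proof}
Write $\prec_w$ for the relation $\prec$ of $D(w)$. Whether $v$ is a vertex of $D(w)$, and whether $v'\prec_w v$, depends only on a finite prefix of $w$, of length determined by $v$ and $v'$.

Suppose that $\lang(s_2)$ is Borel. Place $(w,v')$ below $(w,v)$ when $w\notin\lang(s_2)$ and $v'\prec_w v$. This is a well-founded Borel relation on $\Ev^\omega\times(\Nat\times\Sx_2)$. For rejected $w$, its rank at $(w,(0,s_2))$ is $|w|$. By (D2), $\theta(s_2)<\omega_1$.

Conversely, let $\theta=\theta(s_2)$ be countable. A word $w$ is rejected exactly when some $r\in(\theta+1)^{\Nat\times\Sx_2}$ restricts to a ranking of $D(w)$. With $\theta+1$ discrete, this is a closed condition on $(w,r)$. So the complement of $\lang(s_2)$ is analytic, and (D1) applies.
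\end{proof}

The next lemma turns unbounded ranks into hardness. The left automaton guesses a tree and embeds it into the run graph of the specification.

\begin{lemma}\label{lem:hard}
Suppose that $\theta(s_2)=\omega_1$. For every $\boldsymbol{\Pi}^1_2$ set $M\subseteq\Nat^\Nat$ there is a continuous map $x\mapsto A_x$ into $\Aut$ such that all states of $A_x$ are accepting and
\[
x\in M\iff A_x\in\Inc(s_2).
\]
\end{lemma}
\begin{proof}
The complement of $M$ is the projection of a coanalytic set. By (D3) there are trees $T(x,z)\subseteq\Nat^*$, for $x,z\in\Nat^\Nat$, such that
\[
x\notin M\iff T(x,z)\text{ is well-founded for some }z,
\]
and such that membership of $t$ in $T(x,z)$ depends only on the first $|t|$ entries of $x$ and $z$. We may assume that each tree contains the empty sequence $\varepsilon$.

Let $K$ be the set of pairs $(x,w)$ for which there are $z\in\Nat^\Nat$ and $h:\Nat^*\to\Nat\times\Sx_2$ with
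\[
h(\varepsilon)=(0,s_2)\qquad\text{and}\qquad h(tj)\prec_w h(t)\ \text{ for all }tj\in T(x,z).
\]
These conditions are closed in $(x,w,z,h)$, so $K$ is analytic. Put $K_x\triangleq\{w\mid(x,w)\in K\}$. We claim that $x\notin M$ if and only if $K_x\not\subseteq\lang(s_2)$.

Suppose that $w\in K_x$ is rejected, with witnesses $z$ and $h$. Then $\prec_w$ is well-founded, and $h$ would map an infinite branch of $T(x,z)$ to an infinite $\prec_w$-descending chain. So $T(x,z)$ is well-founded and $x\notin M$.

Conversely, suppose that $T(x,z)$ is well-founded. Its rank function $r$ takes countable values. Since $\theta(s_2)=\omega_1$, some rejected word $w$ has $|w|\ge r(\varepsilon)$. Let $\rho$ be the least ranking of $D(w)$. We define $h$ on $T(x,z)$ from the root down, starting with $h(\varepsilon)=(0,s_2)$ and maintaining $\rho(h(t))\ge r(t)$. For a child $tj$ we have $r(tj)<r(t)\le\rho(h(t))$. By Lemma~\ref{lem:rank}(b), we can choose $h(tj)\prec_w h(t)$ with $\rho(h(tj))=r(tj)$. Extend $h$ arbitrarily outside the tree. Then $w\in K_x$, which proves the claim.

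It remains to recognize $K_x$. By (D3) there is a tree $U$ on $\Nat\times\Ev\times\Nat$ such that $(x,w)\in K$ exactly when $(x,w,y)$ is a branch of $U$ for some $y$. The states of $A_x$ are the pairs $(u,t)\in\Ev^n\times\Nat^n$ for $n\in\Nat$, all accepting. Number them independently of $x$, giving $(\varepsilon,\varepsilon)$ the number $0$. Put
\[
\step{(u,t)}{e}{(ue,tj)}\quad\text{if and only if}\quad(x_0\cdots x_n,\ ue,\ tj)\in U .
\]
Then $\lang_{A_x}(0)=K_x$. Each transition depends on finitely many entries of $x$, so the map is continuous.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $s_2$ be a state of a countable B\"uchi automaton.
\begin{enumerate}
\item If $\lang(s_2)$ is Borel, there is a single countable $\alpha$ such that $s_1\below_\infty^\alpha s_2$ is equivalent to $\lang(s_1)\subseteq\lang(s_2)$ for every left automaton. Moreover, $\Inc(s_2)$ is $\boldsymbol{\Pi}^1_1$, and it has a sound and complete method with countable certificates.
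\item If $\lang(s_2)$ is not Borel, then $\theta(s_2)=\omega_1$ and $\Inc(s_2)$ is $\boldsymbol{\Pi}^1_2$-complete. Every sound method with countable certificates fails to prove some member of $\Inc(s_2)$, even one in which all states are accepting.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $\alpha=\theta(s_2)$ and apply Lemmas~\ref{lem:borel} and~\ref{lem:critical}. Membership in $\Inc(s_2)$ says that every accepting run spells a word of a fixed Borel set, which is a $\boldsymbol{\Pi}^1_1$ condition. So $V=\Inc(s_2)\times\Nat^\Nat$ is a sound and complete method.

(2) Lemma~\ref{lem:borel} and Theorem~\ref{thm:optimal} give $\theta(s_2)=\omega_1$, and Lemma~\ref{lem:hard} gives $\boldsymbol{\Pi}^1_2$-completeness. Choose a $\boldsymbol{\Pi}^1_2$ set $M$ that is not $\boldsymbol{\Sigma}^1_2$. If a sound method $V$ proved every $A_x$ that lies in $\Inc(s_2)$, then $M=\{x\mid\exists c.\ (A_x,c)\in V\}$ would be $\boldsymbol{\Sigma}^1_2$ by (D4).
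\end{proof}

In the first case, Corollary~\ref{cor:countable} supplies a concrete certificate. Once the specification is made finitely branching, one countable invariant proves the inclusion. The second case already occurs for real-time one-counter B\"uchi automata, some of which have non-Borel languages~\cite{finkel06}. For such a specification, the $\aleph_1$ countable invariants of Corollary~\ref{cor:countable} cannot in general be replaced by one countable certificate.

\section{Related Work}\label{sec:related}

\subsection{Simulations for B\"uchi Automata}

The closest works are the two papers of Correnson, Kuhn and Finkbeiner~\cite{afs,cafs}, from which we take the problem and the format of the rules. The second reaches fair similarity~\cite{hkr} through nested parameterized coinduction. By Corollary~\ref{cor:fair} and Theorem~\ref{thm:hierarchy}, one pebble covers fair similarity and two pebbles prove strictly more. Their systems have the advantage of being mechanized and of not exposing ordinals.

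Multipebble simulations are due to Etessami~\cite{etessami}. His fair variant imposes a condition on all pebbles together, and it stays strictly below language inclusion for any number of pebbles; see also~\cite{clemente-mayr}. Our game asks only for one accepting thread. It is a two-automata version of the width game of Kuperberg and Majumdar~\cite{width}. Buffered simulations~\cite{buffered} add unbounded lookahead and are also incomplete.

\subsection{Rankings and Complete Proof Methods}

Klarlund~\cite{klarlund} and Kupferman and Vardi~\cite{kv} complement finite B\"uchi automata by ranking run graphs. Lemma~\ref{lem:complete} can be read as an ordinal-valued complementation of this kind, followed by a ranking of the product. The upper bound in Theorem~\ref{thm:optimal}(2) parallels the bound on ranks by the number of non-accepting states in~\cite{gksv}. Having an opponent supply ordinals is the idea behind Shoenfield's tree~\cite{shoenfield} and Martin's auxiliary game~\cite{martin}. Similar ordinal variables appear in size-change termination~\cite{sct} and in proofs for the $\mu$-calculus~\cite{dam-gurov}.

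Complete verification methods are known for restricted specifications. These include finite B\"uchi automata, through determinization~\cite{klarlund-kozen}, safety automata with finite nondeterminism~\cite{klarlund-schneider}, Liminf specifications~\cite{liminf}, and specifications whose complement is given by a recursive automaton~\cite{vardi}. Completeness can also be obtained by adding auxiliary components, namely testers for finite systems~\cite{kpp}, or eternity variables, which may predict an entire behaviour~\cite{hesselink}. Budget simulation works on the given automata, and its rule mentions only current states and single transitions.

Inclusion between infinite-state automata is known to be $\Pi^1_2$-complete in general~\cite{sistla,finkel09}. Theorem~\ref{thm:dichotomy} uses classical boundedness and tree-comparison arguments to locate this hardness for each fixed specification. It requires only that the language be non-Borel, and it uses no determinacy hypothesis.

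\section{Conclusion and Future Work}

With ordinal budgets on both sides, one coinductive relation captures language inclusion between arbitrary B\"uchi automata. The number of pebbles measures the distance from fair similarity. The size of the budgets is governed by the specification alone, and for countable specifications a countable budget suffices exactly when the language is Borel.

Two tasks remain. The first is to mechanize the system, for which an abstract well-founded order is the natural replacement for the ordinals. The second is to find derived rules that construct the left budget automatically for common patterns, such as the multiset argument of Example~\ref{ex:pigeon}.

\end{document}
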